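\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}{Example}

\title{Jet schemes and resolution graphs of rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a complex surface singularity of type $D_n$ or $E_n$ with Coxeter number $h$. For $m\geq 2h$, we determine all the points of each irreducible component of the scheme of $m$-jets centered at the singular point, and hence all the intersections of these components. Koreeda conjectured that the maximal pairwise intersections correspond to the edges of the resolution graph. We show that this fails for $D_n$ with $n\geq5$ and for $E_6,E_7,E_8$, that is, in every case that was open. We also show that the resolution graph can be recovered in another way: it is the Hasse diagram of the set of all pairwise intersections.
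\end{abstract}

\section{Introduction}

Let $X=\{f=0\}\subset\C^3$ be a surface with a rational double point at the origin. For an integer $m\geq0$, the points of the $m$-th jet scheme of $X$ are
$$X_m=\{\gamma\in(\C[t]/(t^{m+1}))^3\mid f(\gamma)=0\}.$$
We denote by $X_m^0$ the closed subset where $\gamma(0)=0$. By a theorem of Mourtada \cite{Mo}, for large $m$ the irreducible components $Z^i_m$ of $X_m^0$ are in bijection with the exceptional curves $E^i$ of the minimal resolution. Thus one jet scheme gives the vertices of the resolution graph.

To find the edges, Koreeda \cite{K1} considered the set
$$\mathcal{P}_m=\{Z^i_m\cap Z^j_m\mid i\neq j\},$$
ordered by inclusion. He defined a graph $\Gamma_m$ whose vertices are the $Z_m^i$, two of them being joined when their intersection is a maximal element of $\mathcal{P}_m$. The following expectation is stated in the introduction of \cite{K1}.

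\begin{conj}[Koreeda]
For every rational double point and all large $m$, the graph $\Gamma_m$ is isomorphic to the resolution graph.
\end{conj}

The earlier work on these components goes in three directions.

\medskip
1) The computation of the components \cite{Mo}, and their relation with toric embedded resolutions \cite{MP}. In type $A_n$ their equations are known. In types $D$ and $E$ they are given as closures of locally closed sets. This does not say which jets lie on their boundaries, and that is what is needed to intersect them.

\medskip
2) The comparison with arcs. The families of arcs introduced by Nash \cite{N} are also in bijection with the $E^i$ (\cite{Pe}, \cite{FP}), and de Fernex and Wang \cite{dFW} showed that each of them truncates into a unique component of $X^0_m$ for large $m$. These results concern the generic points of the families.

\medskip
3) The direct study of the intersections. The conjecture is proved for $A_n$ and $D_4$ in \cite{K1}, and for the two forms of $D_4$ in characteristic $2$ in \cite{K2}. The proofs use explicit elements of the ideals of the components. The difficulty of continuing this computation, already for $D_5$, is discussed in \cite{K2}.

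\medskip
In this article we settle all the remaining cases over $\C$. Let $X$ be of type $D_n$ or $E_n$, so that the resolution graph consists of a central vertex and three arms. Let $h$ be the Coxeter number and let $m\geq2h$. Theorem \ref{main} lists all the points of each $Z^i_m$, and has the following consequences.

\begin{itemize}
\item The graph $\Gamma_m$ has exactly three edges, one at the free end of each arm. So the conjecture holds for $A_n$ and $D_4$ and for no other type.
\item The set $\mathcal{P}_m$ has exactly $n$ elements, and its Hasse diagram is isomorphic to the resolution graph.
\item Every element of $\mathcal{P}_m$ has pure codimension one in $X_m^0$, and its irreducible components are explicit.
\item For $n\geq5$, some permutation of the components preserves each pairwise intersection without being an automorphism of the resolution graph. So no other rule based only on these intersections can decide which of the $E^i$ meet.
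\end{itemize}

We do not compute the ideals of the components. We attach to a jet its initial term for the monomial valuation given by the weights of $X$, and we follow this initial term along the Newton polygons of a one-parameter family of jets. This bounds the closure of each stratum from above. To show that the bound is attained, we use that the boundary of a component has pure codimension one, so that one well chosen family of arcs suffices to detect each of its pieces.

Some of the tools are borrowed. Families of arcs on $\C^2/G$ were studied through their lifts to $\C^2$ by Pe Pereira \cite{Pe}. The other points where a nearby arc meets the singularity, called returns, play a central role in \cite{Pe} and \cite{FP}; the discs of Lemma \ref{discs} replace them for jets. Deformations which split off a root of $t$ appear for instance in \cite{JK}. Lemma \ref{wr} is a form of the Wronskian argument of Stothers and Mason (\cite{St}, \cite{Ma}).

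For background on jet schemes, on Kleinian singularities, and on valuations of polynomial rings over a valued field, we refer to \cite{EM}, \cite{La} and \cite{BR}.

\section{Jet schemes of rational double points}

From now on $X$ is of type $D_n$ $(n\geq4)$ or $E_n$ $(n=6,7,8)$. All subschemes are taken with their reduced structure. Since $X^0_m$ depends only on the formal germ of $X$, we may take for $f$ the polynomial of the table below. It is homogeneous of degree $h$ for weights $w=(w_x,w_y,w_z)$ which satisfy
\begin{equation}\label{sum}
w_x+w_y+w_z=h+1.
\end{equation}
We write $\lambda\cdot(x,y,z)=(\lambda^{w_x}x,\lambda^{w_y}y,\lambda^{w_z}z)$. The orbits of this action of $\C^*$ are closed in $\C^3\setminus0$. Exactly three orbits of $X\setminus0$ have a nontrivial isotropy group. We call them \emph{special}, and for a special orbit $O$ we denote by $p=p_O$ the order of this group.

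\begin{center}\small
\begin{tabular}{|c|c|l|c|c|}
\hline
type & $f;\ w;\ h$ & special orbits & $p$ & $(u,g,v)$\\
\hline
$D_n$ & $z^2+xy^2+x^{n-1}$ & $x=z=0$ & $n-2$ & $(y,z,x)$\\
 & $(2,n-2,n-1)$ & $z=0\neq x$ (two, $n$ even) & $2$ & $(x,z,y)$\\
 & $2n-2$ & $y=0$ (two, $n$ odd) & $2$ & $(x,y,z)$\\
\hline
$E_6$ & $z^2+y^3+x^4$ & $y=0$ (two) & $3$ & $(x,y,z)$\\
 & $(3,4,6);\ 12$ & $x=0$ & $2$ & $(y,x,z)$\\
\hline
$E_7$ & $z^2+y^3+x^3y$ & $y=z=0$ & $4$ & $(x,z,y)$\\
 & $(4,6,9)$ & $x=0$ & $3$ & $(y,x,z)$\\
 & $18$ & $z=0\neq y$ & $2$ & $(x,z,y)$\\
\hline
$E_8$ & $z^2+y^3+x^5$ & $x=0$ & $5$ & $(y,x,z)$\\
 & $(6,10,15)$ & $y=0$ & $3$ & $(x,y,z)$\\
 & $30$ & $z=0$ & $2$ & $(x,z,y)$\\
\hline
\end{tabular}
\end{center}

When a special orbit $O$ is fixed, we rename the coordinates $u,g,v$ as in the last column. The properties of this choice that we use are
\begin{equation}\label{ugv}
u\neq0,\quad g=0,\quad \frac{\partial f}{\partial v}\neq0\quad\text{on }O;\qquad w_u\equiv0,\quad w_g\equiv1\pmod p.
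\end{equation}

We also have the quotient map $q:\C^2\to X$ by a finite nonabelian subgroup $G$ of $SL_2(\C)$. It is \'etale outside the origin, and $q(\lambda P)=\lambda^2\cdot q(P)$. The preimage of $\overline{O}$ is a $G$-orbit of lines. If $L$ is one of them, there are linear coordinates $(\alpha,\beta)$ such that $L=\{\beta=0\}$ and the stabilizer of $L$ is $\{\diag(\zeta,\zeta^{-1})\mid\zeta^{2p}=1\}$. We say that they are \emph{adapted} to $L$.

\medskip
We identify an $m$-jet of $\C^3$ with a triple $\gamma=(\gamma_x,\gamma_y,\gamma_z)$ of polynomials of degree at most $m$. We write $x^{(j)}$ for the coefficient of $t^j$ in $\gamma_x$, and similarly for the other coordinates. If $F^{(j)}$ is the coefficient of $t^j$ in $f(\gamma)$, then $X_m$ is defined by $F^{(0)}=\cdots=F^{(m)}=0$.

\begin{defi}
Let $\gamma$ be a nonzero triple of power series in $t$ over a field containing $\C$. Its \emph{weighted order} is
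$$\theta(\gamma)=\min_i\frac{\ord_t\gamma_i}{w_i}.$$
Its \emph{initial vector} $\ell(\gamma)\neq0$ has as $i$-th entry the coefficient of $t^{\theta(\gamma)w_i}$ in $\gamma_i$; this entry is zero if the exponent is not an integer. We set $\theta(0)=\infty$. If $\ell(\gamma)$ lies on a special orbit, we set
$$\nu(\gamma)=\ord_t\gamma_g-(w_g-1)\theta(\gamma).$$
\end{defi}

Write $\theta=\theta(\gamma)$ and $\ell=\ell(\gamma)$. We have $f(\gamma)=f(\ell)t^{\theta h}+\cdots$, so $\ell\in X$ whenever $\gamma\in X_m$ and $\theta h<m+1$. Moreover $\exp(2\pi i\theta)$ fixes $\ell$. Hence if $\ell\in X$ and $\theta\notin\Z$, then $\ell$ lies on a special orbit. If $\ell\in O$, then $p\theta\in\Z$, and by (\ref{ugv}) the number $\nu(\gamma)$ is either infinite or an integer greater than $\theta$.

For $m\geq h$, a special orbit $O$ and $1\leq a\leq p$, we set
\begin{align*}
T^{O,a}_m&=\{\gamma\in X_m\mid\theta(\gamma)=a/p,\ \ell(\gamma)\in O\},&
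T^0_m&=\{\gamma\in X_m\mid\theta(\gamma)=1\},\\
W^{O,a}_m&=\{\gamma\in T^{O,a}_m\mid\nu(\gamma)\geq2\},&
B_m&=\{\gamma\in X_m\mid\theta(\gamma)>1\}.
\end{align*}
The set $B_m$ is closed, and $W_m^{O,p}=T_m^{O,p}\subset T_m^0$. The fibre $X^0_m$ is the disjoint union of $B_m$, $T^0_m$ and the $T^{O,a}_m$ with $a<p$.

\begin{lem}\label{lift}
Let $(\alpha,\beta)$ be adapted to a line over $O$. Let $\gamma=q(\alpha(t),\beta(t))$ be an arc, where $\alpha(t)=\alpha_*t^d+\cdots$ and $\beta(t)=\beta_*t^{d'}+\cdots$ are Puiseux series with $0<d<d'$ and $\alpha_*\beta_*\neq0$. Then
$$\theta(\gamma)=2d,\qquad\ell(\gamma)\in O,\qquad\nu(\gamma)=d+d'.$$
Up to constants in $\C^*$, the lowest coefficients of $\gamma_u$ and $\gamma_g$ are $\alpha_*^{2w_u}$ and $\alpha_*^{2w_g-1}\beta_*$.
\end{lem}

\begin{proof}
By homogeneity, $\theta(\gamma)=2d$ and $\ell(\gamma)=q(\alpha_*,0)$. By (\ref{ugv}), $u$ and $g$ are \'etale coordinates on $X$ along $O$. So the form $u\circ q$, of degree $2w_u$, is not divisible by $\beta$, and the form $g\circ q$, of degree $2w_g$, is divisible by $\beta$ exactly once. The other assertions follow.
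\end{proof}

We next label the exceptional curves. The quotient by $G$ of the blow up of $0\in\C^2$ is a partial resolution of $X$, whose exceptional curve is the central curve $E^0$. For each special orbit it has an $A_{p-1}$ point, namely the quotient of the plane with coordinates $(\alpha^2,\beta/\alpha)$ by the cyclic group of order $p$. The minimal resolution of this point gives an arm $E^{O,1},\ldots,E^{O,p-1}$, numbered from its free end. The curve $E^{O,a}$ corresponds to the weights $(a/p,1-a/p)$ on $(\alpha^2,\beta/\alpha)$.

By Lemma \ref{lift}, the arcs transversal to $E^{O,a}$ at a smooth point of the exceptional divisor are those with $\theta=a/p$, $\ell\in O$ and $\nu=1$. For $E^0$, they are those with $\theta=1$ and $\ell$ outside the special orbits.

\begin{lem}\label{dim}
Let $0<\theta<(m+1)/h$.
\begin{enumerate}
\item If $\theta\in\Z$, then $\{\gamma\in X_m\mid\theta(\gamma)=\theta\}$ is irreducible of dimension $2m+2-\theta$.
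\item If $p\theta\in\Z$, then $\{\gamma\in X_m\mid\theta(\gamma)=\theta,\ \ell(\gamma)\in O\}$ is irreducible of dimension $2m+1-\lfloor\theta\rfloor$.
\item If $m\geq h$, then each $W_m^{O,a}$ is irreducible of dimension $2m$, and $\nu=2$ at its general point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\gamma=t^\theta\cdot\delta$. The conditions say that $\delta$ truncates to an $(m-\theta h)$-jet of the smooth irreducible surface $X\setminus0$. The remaining $\sum_i\theta(h-w_i)=\theta(2h-1)$ coefficients are free. The dimension is therefore $2(m-\theta h+1)+\theta(2h-1)$.

(2) By (\ref{sum}) and (\ref{ugv}), the number $k=\theta(h-w_v)=\theta(w_u+w_g-1)$ is an integer. Give $x^{(j)}$ the degree $j-\theta w_x$, and similarly for $y$ and $z$. On our set the variables of negative degree vanish, and those of degree zero give $\ell$. The polynomial $F^{(j)}$ is homogeneous of degree $j-\theta h$. For $j\leq\theta h$ it vanishes as soon as $\ell\in O$. For $j>\theta h$ we have
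\begin{equation}\label{solve}
F^{(j)}=\frac{\partial f}{\partial v}(\ell)\,v^{(j-k)}+\big(\text{terms containing no }v^{(i)}\text{ with }i\geq j-k\big).
\end{equation}
So the equations determine successively the $v^{(i)}$ with $\theta w_v<i\leq m-k$. The free parameters are $\ell\in O$, the $u^{(i)}$ with $i>\theta w_u$, the $g^{(i)}$ with $i>\theta w_g$, and the last $k$ coefficients of $\gamma_v$. The dimension is
$$1+(m-\theta w_u)+(m-\theta(w_g-1)-\lfloor\theta\rfloor)+k=2m+1-\lfloor\theta\rfloor.$$

(3) Take $\theta=a/p$ in (2). If $a<p$, the subset $W_m^{O,a}$ is defined by the vanishing of the first free coefficient of $\gamma_g$. If $a=p$, it is the whole set. In both cases $g^{(\theta(w_g-1)+2)}$ remains free.
\end{proof}

We define
$$Z_m^0=\overline{T_m^0},\qquad Z_m^{O,a}=\overline{T_m^{O,a}}\quad(1\leq a<p).$$
The first part of the next proposition is Mourtada's theorem \cite{Mo}. We include the proof, which counts equations as in \textit{loc.\ cit.}, because we need the statement in this form.

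\begin{prop}\label{comp}
Let $m\geq h$.
\begin{enumerate}
\item The irreducible components of $X_m^0$ are $Z^0_m$ and the $Z_m^{O,a}$. There are $n$ of them, and they have dimension $2m+1$.
\item $Z^0_m=T_m^0\cup B_m$.
\item If $m\geq2h$, then $B_m$ has $n$ irreducible components, all of dimension $2m$. They are the sets
$$B^j_m=\{t\cdot\delta\in B_m\mid(\delta\bmod t^{m-h+1})\in Z^j_{m-h}\}.$$
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{sum}), the linear space $\{\theta\geq(m+1)/h\}$ has dimension at most $2m+2-(m+1)/h<2m+1$. Together with Lemma \ref{dim}, this gives $\dim B_m\leq2m$.

The set $X_m^0$ is defined in $\C^{3m}$ by $F^{(2)},\ldots,F^{(m)}$, so its components have dimension at least $2m+1$. With Lemma \ref{dim}, this proves (1). The set $T^0_m\cup B_m$ is defined by $F^{(h)},\ldots,F^{(m)}$ in the linear space $\{\theta\geq1\}$, which has dimension $3m+2-h$. So its components also have dimension at least $2m+1$, and this proves (2).

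Finally, writing $\gamma=t\cdot\delta$ gives an isomorphism $B_m\simeq X^0_{m-h}\times\C^{2h-1}$. So (3) follows from (1) at level $m-h$.
\end{proof}

\section{Limits of jets from Newton polygons}

In this section we find necessary conditions for a jet to lie in $Z_m^{O,a}$. We assume throughout that $m\geq h$. We begin with a statement on polynomial curves in $X$.

\begin{lem}\label{wr}
Let $P:\C\to X$ be a nonzero polynomial map, and let $\varphi$ be a multivalued algebraic map to $\C^2$ with $q\circ\varphi=P$. Let $d$ be the degree of $\varphi$ at infinity, so that $2d=\max_i\deg P_i/w_i$. Then $\Wr(\varphi)=\det(\varphi,\varphi')$ is a polynomial, which is either zero or of degree less than $2d-1$.

In particular, if $\deg P_i\leq w_i$ for all $i$, then the image of $P$ lies in the closure of one orbit.
\end{lem}

\begin{proof}
The branches of $\varphi$ differ by elements of $G\subset SL_2(\C)$. So $\Wr(\varphi)$ is single valued, and it is holomorphic outside the zeros of $P$. At such a zero $c$, the Puiseux expansion of $\varphi$ has positive order. Hence $\Wr(\varphi)$ has order greater than $-1$ at $c$, and is holomorphic there. At infinity we have $\varphi=t^d\mathbf{e}+\cdots$, and the coefficient of $t^{2d-1}$ in $\Wr(\varphi)$ is $d\det(\mathbf{e},\mathbf{e})=0$. This proves the first assertion. If $2d\leq1$, then $\Wr(\varphi)=0$, so each branch of $\varphi$ takes its values in a line through the origin.
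\end{proof}

Let $K$ be the field of formal Puiseux series in $s$ over $\C$. We denote its valuation by $\val$, its valuation ring by $K^\circ$ and the maximal ideal by $\m$. A \emph{family} is a point $\gamma\in X_m(K^\circ)$. Its \emph{limit} $\gamma_0\in X_m$ is its reduction modulo $\m$. We say that $\gamma$ is a family \emph{in} a locally closed set $T$ if $\gamma\in T(K)$. The points of $\overline{T}$ are exactly the limits of families in $T$.

For $c\in\m$ and a real number $r\geq0$, consider the valuation of $K[t]$ given by
$$\val_{c,r}\Big(\sum_ja_j(t-c)^j\Big)=\min_j(\val a_j+jr).$$
For $Q\neq0$, the function $r\mapsto\val_{c,r}(Q)$ is concave and piecewise affine. Its right derivative at $r$ is the number of roots $c'$ of $Q$ with $\val(c'-c)>r$, counted with multiplicity. We have $\val_{c,r}(t)=\min(r,\val c)$. For a family $\gamma$ we have $f(\gamma)\in t^{m+1}K^\circ[t]$, and therefore
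\begin{equation}\label{err}
\val_{c,r}f(\gamma)\geq(m+1)\val_{c,r}(t).
\end{equation}

Let $\gamma$ be a family with $\theta(\gamma_0)\leq1$. Fix $c\in\m$, write $\gamma_i=\sum_j\gamma_{ij}(t-c)^j$, and set
$$\rho_c(r)=\min_i\frac{\val_{c,r}(\gamma_i)}{w_i}=\min_{i,j}\frac{\val\gamma_{ij}+jr}{w_i}.$$
This concave function cuts $[0,\infty)$ into finitely many maximal closed intervals on which it is affine. Suppose that $\rho_c(r)=A+\vartheta r$ on such an interval $I$. We define $\ell_I\in\C^3\setminus0$ as follows: its $i$-th entry is the coefficient of $s^{Aw_i}$ in $\gamma_{i,\vartheta w_i}$ if $\vartheta w_i\in\Z$, and is zero otherwise.

On the first interval we have $A=0$, $\vartheta=\theta(\gamma_0)$ and $\ell_I=\ell(\gamma_0)$, because the $\gamma_{ij}$ reduce to the coefficients of $\gamma_0$. By concavity,
\begin{equation}\label{rho}
\rho_c(r)\leq r\qquad\text{for all }r\geq0.
\end{equation}
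If $\ell_I$ lies on a special orbit $O$, then the definition of $\ell_I$ and (\ref{ugv}) give
\begin{equation}\label{typeO}
p\vartheta\in\Z,\qquad\val_{c,r}(\gamma_u)=w_u\rho_c(r)\quad\text{for }r\in I.
\end{equation}

\begin{lem}\label{step}
Let $r>0$ be the common endpoint of two consecutive intervals $I$ and $I'$. If $h\rho_c(r)<(m+1)\val_{c,r}(t)$, then $\ell_I$ and $\ell_{I'}$ lie on the same orbit.
\end{lem}

\begin{proof}
The numbers $r$ and $\rho_c(r)$ are rational. The triple $s^{-\rho_c(r)}\cdot\gamma(c+s^r\tau)$ has coefficients in $K^\circ$. Let $P\in\C[\tau]^3$ be its reduction, which is nonzero. By (\ref{err}) and the hypothesis, $f(P)=0$.

The monomial $\tau^j$ occurs in $P_i$ exactly when $(i,j)$ attains the minimum defining $\rho_c(r)$. So the largest and the smallest of the ratios $j/w_i$ that occur are the slopes $\vartheta$ and $\vartheta'$ of $\rho_c$ on $I$ and $I'$, and
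$$\ell_I=\lim_{\tau\to+\infty}\tau^{-\vartheta}\cdot P(\tau),\qquad\ell_{I'}=\lim_{\tau\to0^+}\tau^{-\vartheta'}\cdot P(\tau).$$
Since $\vartheta\leq\theta(\gamma_0)\leq1$, Lemma \ref{wr} shows that $P$ takes its values in the closure of one orbit. The two limits are nonzero, so they lie on this orbit.
\end{proof}

\begin{cor}\label{dir}
Let $\gamma$ be a family in $T_m^{O,a}$, where $1\leq a\leq p$, and assume that $\gamma_0\notin B_m$. Then $\gamma_0\in T_m^{O,b}$ for some $b$ with $a\leq b\leq p$.
\end{cor}

\begin{proof}
Take $c=0$. By (\ref{rho}), Lemma \ref{step} applies at every common endpoint, so all the $\ell_I$ lie on one orbit. On the last interval the slope is $\theta(\gamma)=a/p$, and $\ell_I$ is the reduction of $s^{-A}\cdot\ell(\gamma)\in O(K)$. It lies in $\overline{O}\setminus0=O$. Hence $\ell(\gamma_0)\in O$. Concavity gives $\theta(\gamma_0)\geq a/p$.
\end{proof}

So outside $B_m$ a limit stays on the same arm. We now study how it can move along this arm. Let $\gamma$ be a family in $T_m^{O,a}$ with $\gamma_0\in T_m^{O,b}$ and $\nu(\gamma_0)<\infty$. For $S\subset\m$ we set, counting with multiplicities,
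\begin{align*}
\Theta(S)&=\frac1{w_u}\#\{\text{roots of }\gamma_u\text{ in }S\},\\
N(S)&=\#\{\text{roots of }\gamma_g\text{ in }S\}-(w_g-1)\Theta(S).
\end{align*}
Both are additive in $S$, and $\Theta(S)=0$ implies $N(S)\geq0$.

If $Q\in K^\circ[t]$ has nonzero reduction, then its number of roots in $\m$ is the order of this reduction. Hence
\begin{equation}\label{mass}
\Theta(\m\setminus0)=\frac{b-a}{p},\qquad N(\m\setminus0)=\nu(\gamma_0)-\nu(\gamma).
\end{equation}
The set $\m\setminus0$ is partitioned by the sets $D=\{c'\mid\val(c'-c)>\val c\}$, with $c\in\m\setminus0$. We call them the \emph{discs}. The common valuation of the elements of $D$ is its \emph{depth} $r_D>0$.

\begin{lem}\label{discs}
Assume that $m\geq h\,\nu(\gamma_0)$. Then every disc $D$ with $\Theta(D)>0$ satisfies $N(D)\geq1$.
\end{lem}

\begin{proof}
We first show that $N(D)$ is an integer. Let $c\in D$. For $r\leq r_D$ we have $\rho_c(r)\leq r=\val_{c,r}(t)$. By Lemma \ref{step}, the interval $I$ which contains the numbers slightly greater than $r_D$ has $\ell_I\in O$. By (\ref{typeO}), the slope of $\rho_c$ on $I$ is $\Theta(D)$ and belongs to $\frac1p\Z$. Since $p$ divides $w_g-1$, we get $N(D)\in\Z$.

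Suppose that the lemma is false. Choose a disc $D$ of minimal depth among those with $\Theta(D)>0$ and $N(D)\leq0$. Write $D(c,r)=\{c'\mid\val(c'-c)>r\}$.

\medskip
\noindent\textbf{Claim.} There is a root $c\in D$ of $\gamma_u$ such that $N(D(c,r))\leq0$ for all $r\geq r_D$.

\medskip
Indeed, consider the finite set of roots of $\gamma_u\gamma_g$ in $D$, with the equivalence relation $\val(c'-c'')>r$. For $r=r_D$ there is one class. As $r$ grows, the partition is refined finitely many times, until all classes are points. When a class with $\Theta>0$ and $N\leq0$ splits, its parts with $\Theta=0$ have $N\geq0$. So one of its parts again has $\Theta>0$ and $N\leq0$. Following such parts we arrive at $c$, and the claim is proved.

\medskip
For $0\leq r<r_D$, the set $D(c,r)$ is obtained from $\m$ by removing the discs of depth at most $r$. These have $N\geq0$, by the choice of $D$. Hence $N(D(c,r))\leq N(\m)=\nu(\gamma_0)$.

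Now consider the function
$$\psi(r)=\val_{c,r}(\gamma_g)-\frac{w_g-1}{w_u}\val_{c,r}(\gamma_u).$$
It vanishes at $0$, and its right derivative is $N(D(c,r))$. The two bounds on $N(D(c,r))$ give
$$\psi(r)\leq\nu(\gamma_0)\min(r,r_D)=\nu(\gamma_0)\val_{c,r}(t).$$
Let $I$ be an interval of $\rho_c$ with $\ell_I\in O$. By (\ref{typeO}) and the inequality $\val_{c,r}(\gamma_g)\geq w_g\rho_c(r)$, we have
\begin{equation}\label{bound}
\rho_c(r)\leq\psi(r)\leq\nu(\gamma_0)\val_{c,r}(t)\qquad\text{for }r\in I.
\end{equation}
Since $h\nu(\gamma_0)<m+1$, Lemma \ref{step} applies at the right endpoint of $I$, if there is one. By induction from the first interval, all the $\ell_I$ lie in $O$.

It follows from (\ref{typeO}) and (\ref{bound}) that $\val_{c,r}(\gamma_u)\leq w_u\nu(\gamma_0)r_D$ for all $r$. This is impossible, because $\gamma_u(c)=0$.
\end{proof}

For $a<p$ and $\theta=a/p$, we introduce the two coordinates
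$$u_*=u^{(\theta w_u)},\qquad g_*=g^{(\theta(w_g-1)+1)}$$
and the rational function
$$\Phi=\frac{g_*^{(p-a)w_u}}{u_*^{(p-a)(w_g-1)+p}},$$
which is regular on $T_m^{O,a}$.

\begin{cor}\label{ineq}
Let $\gamma$ be a family in $T_m^{O,a}$ with $\gamma_0\in T_m^{O,b}$ and $m\geq h\,\nu(\gamma_0)$.
\begin{enumerate}
\item If $b>a$, then $\nu(\gamma_0)>\nu(\gamma)$.
\item If $a<p$, then $\val\Phi(\gamma)\geq0$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{discs}, every disc has $N\geq0$. If $b>a$, then (\ref{mass}) shows that some disc has $\Theta>0$, and hence $N\geq1$. This proves (1).

For (2) we may assume that $g_*(\gamma)\neq0$. If $Q\in K^\circ[t]$ has nonzero reduction, the valuation of its lowest nonzero coefficient is the sum of the valuations of its roots in $\m\setminus0$. Applying this to $\gamma_u$ and $\gamma_g$, we find
$$\val\Phi(\gamma)=w_u\sum_Dr_D\big((p-a)N(D)-p\,\Theta(D)\big).$$
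The terms with $\Theta(D)=0$ are nonnegative. In the other terms $N(D)\geq1$, while $p\,\Theta(D)\leq b-a\leq p-a$ by (\ref{mass}).
\end{proof}

For $2\leq b\leq p$ we set
$$Y_m^{O,b}=W_m^{O,b}\cup W_m^{O,b+1}\cup\cdots\cup W_m^{O,p}\cup B_m.$$

\begin{prop}\label{upper}
For $m\geq h$ and $1\leq a<p$ we have
$$Z_m^{O,a}\subset T_m^{O,a}\cup Y_m^{O,a+1}.$$
In particular, the following jets lie on only one component of $X_m^0$: those of $T_m^{O,a}\setminus W_m^{O,a}$, and those of $T_m^0$ whose initial vector is outside the special orbits.
\end{prop}

\begin{proof}
Let $\gamma_0\notin B_m$ be the limit of a family $\gamma$ in $T_m^{O,a}$. By Corollary \ref{dir}, $\gamma_0\in T_m^{O,b}$ with $b\geq a$. If $b>a$ and $\nu(\gamma_0)=1$, then Corollary \ref{ineq} gives $\nu(\gamma)<1$, which is absurd. This proves the inclusion. The last assertion follows from it and from Proposition \ref{comp}(2).
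\end{proof}

\section{Intersections of the irreducible components}

We now prove that the inclusion of Proposition \ref{upper} is an equality. We assume that $m\geq2h$, and we fix a special orbit $O$ and an integer $a$ with $1\leq a<p$. We write
$$Z=Z_m^{O,a},\qquad T=T_m^{O,a},\qquad\epsilon=\frac{a}{2p}.$$
An arc and its truncation in $X_m$ are denoted by the same letter.

By Proposition \ref{upper}, the jets of $Z\setminus T$ have $\theta>a/p$. So $Z\setminus T=Z\cap\{u_*=0\}$, and this set has pure dimension $2m$. It is contained in $Y_m^{O,a+1}$. From Lemma \ref{dim}(3) and Proposition \ref{comp}(3) we deduce:

\begin{quote}
$(\star)$ Every irreducible component of $Z\setminus T$ is either some $\overline{W_m^{O,b}}$ with $a<b\leq p$, or some $B_m^j$.
\end{quote}

We have to show that all of these occur. Take coordinates adapted to a line over $O$. For an integer $b$ with $a<b\leq2p$ and for $\kappa\in\C^*$, put $\epsilon'=(b-a)/2p$ and
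\begin{equation}\label{toric}
\gamma^{b,\kappa}=q\big(t^{\epsilon}(t-s)^{\epsilon'},\ \kappa\,t^{1-\epsilon}(t-s)^{1-\epsilon'}\big).
\end{equation}
The components of $q$ are polynomials in $\alpha^{2p}$, $\alpha\beta$ and $\beta^{2p}$, so $\gamma^{b,\kappa}$ is polynomial in $s$ and $t$. By Lemma \ref{lift} it is a family in $T$. Its limit is $q(t^{b/2p},\kappa t^{2-b/2p})$.

\begin{lem}\label{Win}
For $a<b\leq p$ we have $W_m^{O,b}\subset Z$.
\end{lem}

\begin{proof}
Let $\gamma_0$ be the limit of $\gamma^{b,1}$. By Lemma \ref{lift}, it belongs to $T_m^{O,b}$ and $\nu(\gamma_0)=2$. Thus $\gamma_0$ lies in $Z\setminus T$ and not in $B_m$. By $(\star)$, there is $b'$ such that $\gamma_0\in\overline{W_m^{O,b'}}\subset Z$.

Choose a family $\gamma'$ in $W_m^{O,b'}$ with limit $\gamma_0$. Corollary \ref{dir} gives $b'\leq b$. If $b'<b$, then Corollary \ref{ineq}(1), which applies because $m\geq2h$, gives $\nu(\gamma')<2$. This contradicts the definition of $W_m^{O,b'}$. Hence $b'=b$.
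\end{proof}

The components of $B_m$ will be detected as poles of $\Phi$.

\begin{lem}\label{pole}
Let $\gamma$ be a family in $T$ with $\val\Phi(\gamma)<0$. Then $Z$ contains an irreducible component of $B_m$ which passes through $\gamma_0$.
\end{lem}

\begin{proof}
Let $\tilde Z\to Z$ be the normalization. This map is finite and surjective, and $K$ is algebraically closed, so $\gamma$ lifts to a $K^\circ$-point of $\tilde Z$. The function $\Phi$ is not regular at the limit of this lift, since $\Phi(\gamma)\notin K^\circ$. As $\tilde Z$ is normal, $\Phi$ has a pole along some prime divisor $\Delta$ through this limit. The image of $\Delta$ is an irreducible component of $Z\setminus T$ which contains $\gamma_0$.

By $(\star)$, it remains to exclude that this image is some $\overline{W_m^{O,b}}$. Suppose that it is. At a general point of $\Delta$ the function $1/\Phi$ is regular and vanishes, and the image of this point is a jet of $W_m^{O,b}$ with $\nu=2$. Take a formal curve in $\tilde Z$ through this point whose generic point lies over $T$. Its image is a family $\gamma'$ in $T$ with $\gamma_0'\in T_m^{O,b}$, $\nu(\gamma'_0)=2$ and $\val\Phi(\gamma')<0$. This contradicts Corollary \ref{ineq}(2).
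\end{proof}

For a family of the form $\gamma=q(\alpha_*t^\epsilon+\cdots,\beta_*t^{1-\epsilon}+\cdots)$ with $\alpha_*,\beta_*\in K^*$, Lemma \ref{lift} gives
\begin{equation}\label{valphi}
\frac1{w_u}\val\Phi(\gamma)=(p-a)\val\beta_*-(p+a)\val\alpha_*.
\end{equation}

The families (\ref{toric}) do not reach the general points of the components $B_m^j$ attached to the other two arms. For these we use algebraic functions with nonabelian monodromy.

\begin{lem}\label{hyp}
Let $O'\neq O$ be a special orbit, let $p'=p_{O'}$, and let $1\leq b<p'$. Put $d=\frac12+\frac b{2p'}$, and fix coordinates adapted to a line $L'$ over $O'$. There exist algebraic maps $\varphi_1,\varphi_2$ to $\C^2$, integral over $\C[t]$ and with the same monodromy in $G$, which have the following properties.
\begin{enumerate}
\item At infinity, $\varphi_1=t^d\mathbf{e}_1+\cdots$ and $\varphi_2=t^{2-d}\mathbf{e}_2+\cdots$, where $\mathbf{e}_1$ spans $L'$ and $\mathbf{e}_2$ spans the second coordinate axis.
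\item Near $0$, in coordinates adapted to a line $L$ over $O$, we have
$$\varphi_k=(t^\epsilon\alpha_k(t),\,t^{1-\epsilon}\beta_k(t)),$$
where $\alpha_k$ and $\beta_k$ are holomorphic and $\alpha_1(0)\beta_1(0)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma_\infty\in G$ be $\diag(e^{2\pi id},e^{-2\pi id})$ in the coordinates adapted to $L'$. It is not a scalar. Since $G$ is not cyclic, there are at least two lines over $O$, and none of them is $L'$. So we can choose one of them, $L$, which is not an eigenline of $\sigma_\infty$. Let $\sigma_0\in G$ be $\diag(e^{2\pi i\epsilon},e^{-2\pi i\epsilon})$ in coordinates adapted to $L$. Two nonscalar elements of $G$ with a common eigenline lie in a cyclic group, so they have the same pair of eigenlines. Hence $\sigma_0$ and $\sigma_\infty$ have no common eigenline.

The fundamental group of $\C\setminus\{0,1\}$ is freely generated by a small loop around $0$ and a large circle, both positively oriented. Assign to them the monodromies $\sigma_0$ and $\sigma_\infty$. The monodromy around $1$ is then nontrivial. Riemann's existence theorem gives a corresponding finite Galois cover $C\to\C$, with $C$ a smooth affine curve and with group $H=\langle\sigma_0,\sigma_\infty\rangle$. Let $M$ be the $\C[t]$-module of $H$-equivariant morphisms $C\to\C^2$. It is finitely generated and torsion free, hence free.

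At a point $c\neq0,1$, the completion of $M$ is $\C[[t-c]]^2$. At $c=0$ or $c=1$, the local monodromy has eigenvalues $e^{\pm2\pi i\eta}$ with $0<\eta<1$. In coordinates which diagonalize it, the completion of $M$ has the basis $((t-c)^\eta,0)$, $(0,(t-c)^{1-\eta})$. So $M$ has rank $2$, and the determinant of any basis is a nonzero constant times $t(t-1)$.

A nonzero element of $M$ has an expansion $t^{d_0}\mathbf{e}+\cdots$ at infinity, with $d_0\in\frac1{|G|}\Z_{\geq0}$ and $\sigma_\infty\mathbf{e}=e^{2\pi id_0}\mathbf{e}$. As in the classical proof that vector bundles on $\mathbb{P}^1$ split, choose a basis $\varphi_k=t^{d_k}\mathbf{e}_k+\cdots$, $k=1,2$, with $d_1\leq d_2$ and $d_1+d_2$ minimal. If we had $\mathbf{e}_2=\lambda\mathbf{e}_1$, then $d_2-d_1$ would be an integer, and replacing $\varphi_2$ by $\varphi_2-\lambda t^{d_2-d_1}\varphi_1$ would lower the sum. So $\mathbf{e}_1$ and $\mathbf{e}_2$ are independent, and $d_1+d_2=2$.

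The map $\varphi_1$ does not take its values in a line, since this line would be stable under $H$. So $\Wr(\varphi_1)\neq0$. As $d_1\leq1$, Lemma \ref{wr} shows that $d_1>\frac12$ and that $\Wr(\varphi_1)$ is a nonzero constant. We have $d_1\equiv\pm d\pmod\Z$ and $\frac12<d<1$, hence $d_1=d$. This proves (1).

The expansions in (2) come from the description of $M$ at $0$. The value of $\Wr(\varphi_1)$ at $0$ is a nonzero multiple of $(1-2\epsilon)\alpha_1(0)\beta_1(0)$, so $\alpha_1(0)\beta_1(0)\neq0$.
\end{proof}

\begin{lem}\label{Bin}
We have $B_m\subset Z$.
\end{lem}

\begin{proof}
Let $B_m^j$ be a component of $B_m$. We will construct a family $\gamma$ in $T$ with $\val\Phi(\gamma)<0$ and $\gamma_0=t\cdot\delta$, where $\delta$ is an arc transversal to $E^j$ at a smooth point of the exceptional divisor. This is enough. Indeed, $m-h\geq h$, so by Proposition \ref{upper} the only component of $X^0_{m-h}$ which contains $\delta$ is $Z^j_{m-h}$. Then $B_m^j$ is the only component of $B_m$ through $\gamma_0$, and Lemma \ref{pole} gives $B_m^j\subset Z$.

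\medskip
\noindent\underline{Case 1:} $j=(O,b)$ with $1\leq b<p$. Take $\gamma=\gamma^{p+b,1}$. Its limit is $t\cdot q(t^{b/2p},t^{1-b/2p})$. With $\epsilon'=(p+b-a)/2p$, formula (\ref{valphi}) gives
$$\frac1{w_u}\val\Phi(\gamma)=(p-a)(1-\epsilon')-(p+a)\epsilon'=-b<0.$$

\medskip
\noindent\underline{Case 2:} $j=0$. Take $\gamma=\gamma^{2p,\kappa}$, where $q(1,\kappa)$ is outside the special orbits. Its limit is $t\cdot\delta$ with $\delta=t\cdot q(1,\kappa)$. The same computation gives $\val\Phi(\gamma)=-pw_u<0$.

\medskip
\noindent\underline{Case 3:} $j=(O',b)$ with $O'\neq O$. With the notation of Lemma \ref{hyp}, take
$$\gamma=q\big(s^d\varphi_1(t/s)+s^{2-d}\varphi_2(t/s)\big).$$
To see that this is a family, expand a component of $q(\xi_1\varphi_1(\tau)+\xi_2\varphi_2(\tau))$ as $\sum\xi_1^k\xi_2^lQ_{kl}(\tau)$. Each $Q_{kl}$ is single valued and integral over $\C[\tau]$, so it is a polynomial. Its degree is at most $kd+l(2-d)$. Therefore $\gamma$ has coefficients in $K^\circ$, and its limit is
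$$q(t^d\mathbf{e}_1+t^{2-d}\mathbf{e}_2)=t\cdot q(t^{b/2p'}\mathbf{e}_1+t^{1-b/2p'}\mathbf{e}_2),$$
which has the required form.

By Lemma \ref{hyp}(2) and the inequality $d<2-d$, the family $\gamma$ is in $T$, with $\val\alpha_*=d-\epsilon$ and $\val\beta_*=d-1+\epsilon$. Formula (\ref{valphi}) gives
$$\frac1{w_u}\val\Phi(\gamma)=2a(1-d)-p<a-p<0.$$
This completes the construction.
\end{proof}

We arrive at the main result.

\begin{theo}\label{main}
Let $X$ be of type $D_n$ or $E_n$ and let $m\geq2h$. The irreducible components of $X_m^0$ are
$$Z_m^0=T_m^0\cup B_m,\qquad Z_m^{O,a}=T_m^{O,a}\cup Y_m^{O,a+1}\quad(1\leq a<p_O).$$
Their pairwise intersections are
\begin{align*}
Z_m^{O,a}\cap Z_m^{O,b}&=Y_m^{O,b}&&\text{for }a<b<p_O,\\
Z_m^{O,a}\cap Z_m^0&=Y_m^{O,p_O},\\
Z_m^{O,a}\cap Z_m^{O',b}&=B_m&&\text{for }O\neq O'.
\end{align*}
They all have pure dimension $2m$. The irreducible components of $Y_m^{O,b}$ are the $n$ sets $B_m^j$ and the closures of $W_m^{O,b},\ldots,W_m^{O,p_O}$.
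\end{theo}

\begin{proof}
The description of the components follows from Propositions \ref{comp} and \ref{upper} and Lemmas \ref{Win} and \ref{Bin}. The intersections are read off from the partition of $X_m^0$ given in Section 2, using $W_m^{O,b}\subset T_m^{O,b}$ and $W_m^{O,p}\subset T_m^0$. The last assertions follow from Lemma \ref{dim}(3) and Proposition \ref{comp}(3).
\end{proof}

\begin{cor}\label{graph}
Under the same hypotheses, the following hold.
\begin{enumerate}
\item The set $\mathcal{P}_m$ has $n$ elements. The assignment $E^0\mapsto B_m$, $E^{O,a}\mapsto Y_m^{O,a+1}$ is an isomorphism from the resolution graph to the Hasse diagram of $\mathcal{P}_m$.
\item The graph $\Gamma_m$ has exactly three edges. Each joins the free end of an arm to its neighbour. Hence $\Gamma_m$ is isomorphic to the resolution graph if and only if $X$ is of type $D_4$.
\item If $p_O\geq3$, exchanging the indices $(O,1)$ and $(O,2)$ leaves every set $Z_m^i\cap Z_m^j$, $i\neq j$, unchanged. This exchange is not an automorphism of the resolution graph. Such an orbit $O$ exists whenever $n\geq5$.
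\end{enumerate}
\end{cor}

\begin{proof}
The sets $W_m^{O,b}$ are nonempty, pairwise disjoint and disjoint from $B_m$. So $\mathcal{P}_m$ consists of the three chains
$$B_m\subsetneq Y_m^{O,p_O}\subsetneq\cdots\subsetneq Y_m^{O,2},$$
and elements other than $B_m$ of different chains are incomparable. This proves (1).

The maximal elements are the three sets $Y_m^{O,2}$. By Theorem \ref{main}, the only pair of components with intersection $Y_m^{O,2}$ is $\{Z_m^{O,1},Z_m^{O,2}\}$ if $p_O\geq3$, and $\{Z_m^{O,1},Z_m^0\}$ if $p_O=2$. The resolution graph has $n-1$ edges, so (2) follows.

Finally, the theorem shows that $Z_m^{O,1}$ and $Z_m^{O,2}$ have the same intersection with any third component. The corresponding vertices have valencies $1$ and $2$. This proves (3).
\end{proof}

\begin{ex}
Let $X=\{z^2+xy^2+x^4=0\}$, of type $D_5$, and let $m\geq16$. The weights are $(2,3,4)$. The long arm corresponds to the orbit $O=\{x=z=0\neq y\}$, with $p=3$. Write $C(i,j,k)$ for the set of jets of $X_m$ along which $x,y,z$ have orders at least $i,j,k$. Then
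\begin{align*}
Z_m^{O,1}\cap Z_m^{O,2}&=C(3,2,4),\\
Z_m^{O,1}\cap Z_m^0=Z_m^{O,2}\cap Z_m^0&=C(3,3,5),
\end{align*}
and $B_m=C(3,4,5)$. The jet $(0,t^2,0)$ shows that $C(3,3,5)\subsetneq C(3,2,4)$. So the curves $E^{O,2}$ and $E^0$ meet, although $Z_m^{O,2}\cap Z_m^0$ is not maximal.
\end{ex}

Corollary \ref{graph}, together with the case $A_n$ treated in \cite{K1}, decides Koreeda's conjecture for all complex rational double points. The bound $m\geq2h$ was used for two purposes: to apply Lemma \ref{discs} to jets with $\nu=2$, and to separate the components of $B_m$. For $h\leq m<2h$ we have proved only the inclusion of Proposition \ref{upper}, and we do not claim that $2h$ is the best bound.

Characteristic zero is used in an essential way in Lemma \ref{wr}. For instance, in characteristic $2$ the surface $z^2+y^3+x^5=0$ contains the curve $(t^2,1,t^5+1)$, which has weighted degree $1/3$ and lies in no orbit closure. So the study of the intersections in small characteristic, begun in \cite{K2}, will need a different argument.

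\end{document}
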